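\documentclass{article}
\usepackage[all]{xy}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\spn}{span}
\newcommand{\C}{\ensuremath{\mathcal{C}}}
\newcommand{\SH}{{\rm (SH)}}
\newcommand{\NH}{{\rm (NH)}}
\newcommand{\UA}{{\rm (UA)}}
\newcommand{\RGB}{\ensuremath{\mathsf{RG}_B(\C)}}
\newcommand{\PXB}{\ensuremath{\mathsf{PXMod}_B(\C)}}
\newcommand{\XB}{\ensuremath{\mathsf{XMod}_B(\C)}}
\newcommand{\PX}{\mathsf{PX}}
\newcommand{\farf}{\mathbin{\bowtie}}
\newcommand{\farfC}{\mathbin{\bowtie_{\mathcal{C}}}}
\newcommand{\Sm}{^{\mathrm{S}}}

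\begin{document}

\title{The Peiffer product is the coproduct of crossed modules in every semi-abelian category}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Peiffer product of two internal crossed $B$-modules is their coproduct in every semi-abelian category $\C$. Cigoli, Mantovani and Metere obtained this result assuming algebraic coherence and a uniqueness condition on actions. Their characterization of crossed modules by the Peiffer commutator also holds with no assumption on $\C$, and so does the later characterization of central extensions. We then determine when the Peiffer product of crossed modules can be computed in the base category: this happens if and only if $\C$ satisfies the ``Smith is Huq'' condition and Higgins commutators of normal subobjects are normal.
\end{abstract}


\section{Introduction}

Two crossed modules of groups $\delta_X\colon X\to B$ and $\delta_Y\colon Y\to B$ act on each other through $B$. Their \emph{Peiffer product} $X\farf Y$ is the largest quotient of the free product in which both actions are given by conjugation:
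$$ {}^{\delta_X x}y=xyx^{-1}\,,\qquad {}^{\delta_Y y}x=yxy^{-1}\,. $$
These relations only involve mixed pairs of generators, yet they force the Peiffer identity on the whole quotient. Hence $X\farf Y$ is the coproduct of $X$ and $Y$ among crossed $B$-modules, as is known from the work of Brown \cite{Brown} and of Gilbert and Higgins \cite{GilHig}.

Janelidze \cite{Janelidze} defined pre-crossed and crossed modules in any semi-abelian category \C, in such a way that they correspond to internal reflexive graphs and internal groupoids respectively. In this setting, Cigoli, Mantovani and Metere \cite{CMM} constructed a Peiffer product $X\farf Y$, by means of a pushout in the category \PXB\ of pre-crossed $B$-modules, together with a Peiffer commutator $\langle X,Y\rangle$. Their main theorem says that $X\farf Y$ is the coproduct in the category \XB\ of crossed $B$-modules, under two hypotheses:
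\begin{itemize}
\item \C\ is \emph{algebraically coherent} \cite{CGVdL-AC}, i.e.\ the kernel functors $\mathsf{Pt}_B(\C)\to\C$ preserve jointly strongly epimorphic pairs;
\item \C\ satisfies \UA: two actions of an object on $X$ are equal as soon as their restrictions along a jointly strongly epimorphic pair are equal.
\end{itemize}
They also showed that the equality $\langle A,A\rangle=0$ characterizes crossed modules, provided \C\ satisfies the ``Smith is Huq'' condition \SH.

The same hypotheses appear in later work. Di Micco and Van der Linden \cite{dMVdL} defined a Peiffer product by a colimit in \C\ itself, which we denote by $X\farfC Y$. They proved that it agrees with $X\farf Y$ under algebraic coherence, and obtained the coproduct property by adding \UA. Cigoli, Duvieusart, Gran and Mantovani \cite{CDGM} assumed \UA\ in order to describe central extensions of pre-crossed modules by the Peiffer commutator.

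Our main result is that the coproduct theorem needs no hypothesis at all:
\begin{quote}
\emph{In every semi-abelian category, the Peiffer product $X\farf Y$ of two crossed $B$-modules is their coproduct in \XB} (Theorem \ref{thm:coproduct}).
\end{quote}
The proof works for internal groupoids in any regular Mal'tsev category with pushouts. The same method removes \SH\ from the characterization of crossed modules (Theorem \ref{thm:reflection}) and \UA\ from that of central extensions (Theorem \ref{thm:central}).

The theorem of \cite{CMM} has a second feature, namely that the coproduct is computed in \C, as $X\farfC Y$. This part does need a hypothesis, and we find the exact one. Write \NH\ for the condition that Higgins commutators of normal subobjects are normal \cite{CGVdL-NH}.
\begin{quote}
\emph{The object $X\farfC Y$ gives the coproduct for all $B$ and all crossed $B$-modules $X$ and $Y$ if and only if \C\ satisfies \SH\ and \NH} (Theorem \ref{thm:SHNH}).
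\end{quote}
The condition \NH\ alone is equivalent to the existence of a compatible $B$-action on all the objects $X\farfC Y$ (Theorem \ref{thm:NH}). In particular, the Peiffer products of \cite{CMM} and \cite{dMVdL} are different in general, even under \SH.

Section \ref{sec:graphs} deals with composable pairs of morphisms of reflexive graphs, and contains the criterion on which the main theorem rests. In Section \ref{sec:Peiffer} we express the Peiffer product and commutator in these terms. Coproducts are the subject of Section \ref{sec:coproduct}. Section \ref{sec:base} compares the two Peiffer products and ends with three examples separating the conditions involved.


\section{The category \RGB} \label{sec:graphs}

Throughout this section \C\ is only assumed to be a regular Mal'tsev category; our general reference is \cite{BB}. We write $X_1$ for a reflexive graph
$$ \xymatrix{ X_1 \ar@<.8ex>[r]^{d} \ar@<-.8ex>[r]_{c} & B \ar[l]|{e} } $$
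over the fixed object $B$, using the letters $d$, $c$, $e$ for all graphs. In the category \RGB\ of such graphs, pullbacks and (regular epi, mono) factorizations are computed in \C, and so are pushouts when \C\ has them. Arrows between finite limits will be described on generalized elements.

\subsection{Composable pairs}

The \emph{composite} of two reflexive graphs over $B$ is the pullback
$$ X_1\circ Y_1=\{(x,y)\in X_1\times Y_1 \mid dx=cy\}\,, $$
with $d(x,y)=dy$, $c(x,y)=cx$ and $eb=(eb,eb)$. This construction is functorial in both variables. We call $\pi_1$ and $\pi_2$ the pullback projections. They have sections
$$ u_1(x)=(x,edx)\,,\qquad u_2(y)=(ecy,y)\,, $$
which are morphisms in \RGB, natural in $X_1$ and $Y_1$. We need two classical properties of Mal'tsev categories.
\begin{itemize}
\item[(M1)] The pair $(u_1,u_2)$ is jointly strongly epimorphic in \C\ \cite{Bourn96}.
\item[(M2)] A reflexive graph $A_1$ underlies a groupoid if and only if there is an arrow $m\colon A_1\circ A_1\to A_1$ with $mu_1=mu_2=1$. In this case $m$ is the composition. Groupoids form a full subcategory of \RGB\ \cite{CPP}.
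\end{itemize}

\begin{Definition}
A pair $(f\colon X_1\to A_1,\ g\colon Y_1\to A_1)$ of morphisms in \RGB\ is \emph{composable} if there is an arrow $f*g$ in \C\ such that both triangles below commute:
$$ \xymatrix{
X_1 \ar[r]^-{u_1} \ar[dr]_f & X_1\circ Y_1 \ar@{-->}[d]^(.4){f*g} & Y_1 \ar[l]_-{u_2} \ar[dl]^g \\
& A_1 } $$
\end{Definition}

By (M1), the arrow $f*g$ is unique and commutes with $d$ and $c$; it also commutes with $e=u_1e$, so it lies in \RGB. The order of $f$ and $g$ matters.

Composability is an instance of the admissibility of Martins-Ferreira \cite{MF}, which is related in \cite{MFVdL-dec} to the weighted commutators of \cite{GJU}. The next lemma is the analogue of familiar properties of cooperating pairs \cite{BB}.

\begin{Lemma} \label{lem:basic}
Let $f\colon X_1\to A_1$, $g\colon Y_1\to A_1$, $r\colon U_1\to X_1$ and $s\colon V_1\to Y_1$ be morphisms in \RGB.
\begin{enumerate}
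\item If $(f,g)$ is composable, so is $(fr,gs)$, and $(fr)*(gs)=(f*g)(r\circ s)$.
\item $A_1$ is a groupoid if and only if $(1_{A_1},1_{A_1})$ is composable. In that case, every pair with codomain $A_1$ is composable.
\item If $r$ and $s$ are regular epimorphisms and $(fr,gs)$ is composable, then $(f,g)$ is composable.
\end{enumerate}
\end{Lemma}

\begin{proof}
The first statement is the naturality of $u_1$ and $u_2$, and the second follows from it and (M2).

For the third, the arrows $r\circ 1$ and $1\circ s$ are pullbacks of $r$ and $s$, so $r\circ s$ is a regular epimorphism. Let $(R,r_1,r_2)$ and $(S,s_1,s_2)$ be the kernel pairs of $r$ and $s$ in \RGB. As limits commute with limits, the kernel pair of $r\circ s$ is $(R\circ S,r_1\circ s_1,r_2\circ s_2)$. Put $\varphi=(fr)*(gs)$. The arrow
$$ \varphi(r_i\circ s_i)=(frr_i)*(gss_i) $$
does not depend on $i$, hence $\varphi=\psi(r\circ s)$ for some $\psi\colon X_1\circ Y_1\to A_1$. Now $\psi u_1r=\varphi u_1=fr$ gives $\psi u_1=f$, and in the same way $\psi u_2=g$.
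\end{proof}

\begin{Lemma} \label{lem:assoc}
Let $f\colon X_1\to A_1$ and $g\colon Y_1\to A_1$ form a composable pair.
\begin{enumerate}
\item If $X_1$ is a groupoid, then $(f,f*g)$ is composable.
\item If $(f,1_{A_1})$ and $(g,1_{A_1})$ are composable, so is $(f*g,1_{A_1})$.
\end{enumerate}
\end{Lemma}

\begin{proof}
1. Let $m$ be the composition of $X_1$, and consider
$$ X_1\circ(X_1\circ Y_1)\to A_1\,,\qquad (x',(x,y))\mapsto (f*g)(m(x',x),y)\,. $$
When $(x,y)=edx'$ its value is $(f*g)(x',edx')=fx'$. When $x'=ecx$ its value is $(f*g)(x,y)$.

2. Since $g*1$ commutes with $c$, we can define
$$ (X_1\circ Y_1)\circ A_1\to A_1\,,\qquad ((x,y),a)\mapsto (f*1)\bigl(x,(g*1)(y,a)\bigr)\,. $$
When $a=edy$ its value is $(f*1)(x,gy)$, which equals $(f*g)(x,y)$ by Lemma \ref{lem:basic}(1). When $(x,y)=eca$ its value is $(f*1)(eca,a)=a$.
\end{proof}

\subsection{Graphs generated by two groupoids}

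\begin{Proposition} \label{prop:key}
Let $X_1$ and $Y_1$ be groupoids over $B$, and let $f\colon X_1\to A_1$ and $g\colon Y_1\to A_1$ be morphisms in \RGB\ which are jointly strongly epimorphic in \C. Then $A_1$ is a groupoid if and only if both $(f,g)$ and $(g,f)$ are composable.
\end{Proposition}

\begin{proof}
Necessity is Lemma \ref{lem:basic}(2). Conversely, $f$ and $g$ factor through $f*g$, which is therefore a regular epimorphism; the same holds for $g*f$.

As $X_1$ is a groupoid, $(f,f*g)$ is composable by Lemma \ref{lem:assoc}(1). Lemma \ref{lem:basic}(3), with $r=1$ and $s=f*g$, shows that $(f,1_{A_1})$ is composable. Exchanging the two groupoids, $(g,g*f)$ is composable, and hence so is $(g,1_{A_1})$.

By Lemma \ref{lem:assoc}(2), the pair $(f*g,1_{A_1})$ is then composable. We apply Lemma \ref{lem:basic}(3) once more, with $r=f*g$ and $s=1$, and find that $(1_{A_1},1_{A_1})$ is composable. So $A_1$ is a groupoid.
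\end{proof}

The following known fact (see \cite{Bourn96}) will be needed in Section \ref{sec:base}.

\begin{Lemma} \label{lem:subgraph}
A reflexive subgraph $H$ of a groupoid $T$, with the same object of objects, is stable under the inversion of $T$.
\end{Lemma}

\begin{proof}
The composition $H\circ H\to T$ factors through $H$ on $u_1$ and on $u_2$, so it factors through $H$ by (M1). By (M2), $H$ is a groupoid and its inclusion is a functor, which then preserves inverses.
\end{proof}

\subsection{The universal construction} \label{sec:universal}

Suppose that \C\ has pushouts. The coproduct of $X_1$ and $Y_1$ in \RGB\ is then the pushout $X_1+_BY_1$ of the two arrows $e$, and we define $X_1\farf Y_1$ by the pushout
\begin{equation} \label{diag:graph.pushout}
\begin{aligned}
\xymatrix@C=9ex{
X_1+_BY_1 \ar[r]^-{[u_1,u_2]} \ar[d]_{[u_2,u_1]} & X_1\circ Y_1 \ar[d] \\
Y_1\circ X_1 \ar[r] & X_1\farf Y_1 }
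\end{aligned}
\end{equation}
Let $l_X$ and $l_Y$ be the induced arrows from $X_1$ and $Y_1$ to $X_1\farf Y_1$. By construction, they are composable in both orders, and a pair $(f,g)$ factors through $(l_X,l_Y)$, necessarily in a unique way, precisely when it is composable in both orders. By (M1), the top and left arrows of (\ref{diag:graph.pushout}) are regular epimorphisms, hence so are the other two. Thus $(l_X,l_Y)$ is jointly strongly epimorphic in \C.


\section{Peiffer product and Peiffer commutator via reflexive graphs} \label{sec:Peiffer}

For the rest of the paper \C\ is semi-abelian. The \emph{normalization} of a reflexive graph $X_1$ consists of the kernel $k_X\colon X\to X_1$ of $d$, the arrow $\delta_X=ck_X$, and the action $\xi_X\colon B\flat X\to X$ determined by
$$ k_X\xi_X=\chi(e\flat k_X)\,. $$
Here $B\flat X$ is the kernel of $[1,0]\colon B+X\to B$, and $\chi$ is the conjugation action of an object on itself. Normalization is an equivalence $\RGB\simeq\PXB$, and crossed modules are the normalizations of groupoids \cite{Janelidze}. We pass from a pre-crossed module to its graph by adding the index $1$. A morphism $f_1$ and its normalization $f$ have the same kernel in \C, which is contained in $\Ker d\wedge\Ker c$.

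\subsection{Definitions and comparison}

We recall the constructions of \cite[Section 3]{CMM}. Given pre-crossed $B$-modules $X$ and $Y$, the semidirect product for the action of $Y$ on $X$ through $\delta_Y$ is the pullback
$$ \xymatrix{
X\rtimes Y \ar[r]^-{p} \ar[d]_{\rho} & Y \ar[d]^{\delta_Y} \\
X_1 \ar[r]_d & B } $$
with inclusions $j_X=(k_X,0)$ and $i_Y=(e\delta_Y,1)$. It is a pre-crossed module, whose structure arrow is $c\rho$ and whose action $\zeta$ is determined by
\begin{equation} \label{eq:action}
\rho\zeta=\chi(e\flat\rho)\,,\qquad p\zeta=\xi_Y(1\flat p)\,.
\end{equation}
The \emph{Peiffer product} is the following pushout in \PXB, where $+_\PX$ is the coproduct of that category:
\begin{equation} \label{diag:PX.pushout}
\begin{aligned}
\xymatrix@C=10ex{
X+_\PX Y \ar[r]^-{[j_X,i_Y]_\PX} \ar[d]_{[i_X,j_Y]_\PX} & X\rtimes Y \ar[d] \\
Y\rtimes X \ar[r] & X\farf Y }
\end{aligned}
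\end{equation}
If $X$ and $Y$ are pre-crossed submodules of $A$, their \emph{Peiffer commutator} $\langle X,Y\rangle$ is the image, under $X+_\PX Y\to A$, of the kernel of the diagonal of (\ref{diag:PX.pushout}). It vanishes precisely when $X+_\PX Y\to A$ factors through $X\farf Y$, it is monotone, and it is preserved by direct images \cite[Propositions 3.11 and 3.13, Corollary 3.14]{CMM}. These three facts hold in any semi-abelian category.

\begin{Proposition} \label{prop:dictionary}
The pre-crossed module $X\rtimes Y$ is the normalization of $X_1\circ Y_1$, and $j_X$, $i_Y$ are the normalizations of $u_1$, $u_2$. Consequently:
\begin{enumerate}
\item $X\farf Y$ is the normalization of $X_1\farf Y_1$;
\item for $X,Y\leq A$, we have $\langle X,Y\rangle=0$ if and only if the inclusions of $X_1$ and $Y_1$ in $A_1$ are composable in both orders.
\end{enumerate}
\end{Proposition}

\begin{proof}
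The kernel of $d\colon X_1\circ Y_1\to B$ consists of the pairs $(x,y)$ with $y\in Y$ and $dx=\delta_Yy$. So it is the arrow $k=(\rho,k_Yp)\colon X\rtimes Y\to X_1\circ Y_1$. We have $ck=c\rho$, $kj_X=u_1k_X$ and $ki_Y=u_2k_Y$.

The action $\zeta'$ of the normalization is given by $k\zeta'=\chi(e\flat k)$. Composing with $\pi_1$ and $\pi_2$ and using the naturality of $\chi$, we obtain
$$ \rho\zeta'=\chi(e\flat\rho)\,,\qquad k_Yp\zeta'=\chi(e\flat(k_Yp))=k_Y\xi_Y(1\flat p)\,. $$
Thus $\zeta'$ satisfies (\ref{eq:action}), and $\zeta'=\zeta$. Being an equivalence, normalization now takes (\ref{diag:graph.pushout}) to (\ref{diag:PX.pushout}), and the two consequences follow from Section \ref{sec:universal}.
\end{proof}

The underlying isomorphism $(X\rtimes Y)\rtimes B\cong X\rtimes(Y\rtimes B)$ is of the kind studied in general by Duvieusart \cite{Duv}.

\subsection{Reflection onto crossed modules}

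The following statement is proved in \cite[Section 3.2]{CMM} under \SH.

\begin{Theorem} \label{thm:reflection}
In any semi-abelian category, a pre-crossed module $A$ is a crossed module if and only if $\langle A,A\rangle=0$. For every $A$, the subobject $\langle A,A\rangle$ is normal in $A_1$, and $A/\langle A,A\rangle$ is the reflection of $A$ in \XB.
\end{Theorem}

\begin{proof}
The first assertion combines Proposition \ref{prop:dictionary}(2) and Lemma \ref{lem:basic}(2).

The subobject $\langle A,A\rangle$ is the image of the kernel of $A_1+_BA_1\to A_1\farf A_1$ under the codiagonal, which is a regular epimorphism of graphs. Hence it is normal in $A_1$ and contained in $\Ker d\wedge\Ker c$. So $A_1/\langle A,A\rangle$ is a reflexive graph over $B$, with normalization $A/\langle A,A\rangle$.

Every morphism $h\colon A\to A'$ satisfies $h\langle A,A\rangle=\langle hA,hA\rangle\leq\langle A',A'\rangle$. Applied to the quotient map, the equality shows that $A/\langle A,A\rangle$ is a crossed module. When $A'$ is a crossed module, the inequality shows that $h$ factors through the quotient.
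\end{proof}

\begin{Remark}
This does not conflict with the role of \SH\ in \cite{MFVdL}. The Peiffer identity only asks for an arrow $A\rtimes A\to A$ in \C\ restricting to the identity on both factors. The equality $\langle A,A\rangle=0$ asks in addition that this arrow be $B$-equivariant.
\end{Remark}

\subsection{Central extensions}

Two equivalence relations $R$ and $S$ on an object \emph{centralize each other} when there is an arrow $\omega$, defined on the triples $a'\mathrel{R}a\mathrel{S}a''$, with $\omega(a',a,a)=a'$ and $\omega(a,a,a'')=a''$. By a theorem of Duvieusart and Gran \cite{DG} (see \cite[Section 1]{CDGM} for this form), a regular epimorphism $f_1$ in \RGB\ is central relative to groupoids, in the sense of categorical Galois theory, if and only if its kernel pair $\Eq(f_1)$ centralizes both $\Eq(d)$ and $\Eq(c)$. The next result is the main theorem of \cite{CDGM}, without \UA.

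\begin{Theorem} \label{thm:central}
In any semi-abelian category, a regular epimorphism $f\colon A\to A'$ in \PXB\ is central relative to \XB\ if and only if $\langle\Ker f,A\rangle=0$.
\end{Theorem}

\begin{proof}
The graph of $N=\Ker f$ is the pullback $n\colon N_1\to A_1$ of $e\colon B\to A'_1$ along $f_1$; for $v\in N_1$ we have $f_1v=edv=ecv$. We show that $(1,n)$ is composable if and only if $\Eq(f_1)$ centralizes $\Eq(d)$. Exchanging $d$ and $c$ gives the same statement for $(n,1)$ and $\Eq(c)$, and the theorem then follows from Proposition \ref{prop:dictionary}(2).

Given $\omega$, the arrow $(a,v)\mapsto\omega(v,eda,a)$ shows that $(1,n)$ is composable. Conversely, let $\varphi=1*n$. Then $f_1\varphi=f_1\pi_1$, as one checks on $u_1$ and $u_2$. So we have an arrow
$$ (\varphi,\pi_1)\colon A_1\circ N_1\to\Eq(f_1)\,. $$
It is a morphism of split epimorphisms over $A_1$, from $\pi_1$ with section $u_1$ to the second projection with the diagonal. On kernels it is the isomorphism $(0,v)\mapsto(v,0)$, where $v\in N$. By the Split Short Five Lemma it is invertible. We can therefore set
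$$ \omega(\varphi(a,v),a,a'')=\varphi(a'',v)\qquad\text{for } da=da''=cv\,. $$
Taking $a''=a$ and $v=eda$, in turn, gives the two required identities.
\end{proof}


\section{Coproduct of crossed modules} \label{sec:coproduct}

\begin{Theorem} \label{thm:coproduct}
Let $X$ and $Y$ be crossed $B$-modules in a semi-abelian category \C. Then $X\farf Y$ is a crossed module, and it is the coproduct of $X$ and $Y$ in \XB.

More generally, if $X_1$ and $Y_1$ are groupoids over $B$ in a regular Mal'tsev category with pushouts, then $X_1\farf Y_1$ is their coproduct among groupoids over $B$.
\end{Theorem}

\begin{proof}
By Proposition \ref{prop:dictionary}(1), it is enough to prove the second statement. We saw in Section \ref{sec:universal} that $(l_X,l_Y)$ is jointly strongly epimorphic and composable in both orders. By Proposition \ref{prop:key}, $X_1\farf Y_1$ is a groupoid.

If $f\colon X_1\to A_1$ and $g\colon Y_1\to A_1$ are morphisms to a groupoid, they are composable in both orders by Lemma \ref{lem:basic}(2). Hence they factor uniquely through $(l_X,l_Y)$.
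\end{proof}

Brown's construction \cite{Brown} of the coproduct from one semidirect product is then available in the same generality.

\begin{Corollary} \label{cor:Brown}
For crossed $B$-modules $X$ and $Y$, the quotient $X\rtimes Y\to X\farf Y$ is the reflection of $X\rtimes Y$ in \XB.
\end{Corollary}

\begin{proof}
Let $h$ be a morphism from $X\rtimes Y$ to a crossed module. The arrows $hj_X$ and $hi_Y$ induce a morphism on the coproduct $X\farf Y$. Its composite with the quotient is $h$, because $(j_X,i_Y)$ is jointly epimorphic.
\end{proof}

For pre-crossed modules, the argument yields a decomposition formula.

\begin{Corollary}
Suppose that $A$ is the join of $X$ and $Y$ in \PXB. Then $\langle A,A\rangle$ is the normal closure in $A_1$ of $\langle X,X\rangle\vee\langle X,Y\rangle\vee\langle Y,Y\rangle$.
\end{Corollary}

\begin{proof}
Call $N$ this normal closure. Monotonicity and Theorem \ref{thm:reflection} give $N\leq\langle A,A\rangle$, so $A_1/N$ is a reflexive graph over $B$. In it, the images of $X_1$ and $Y_1$ are groupoids by Theorem \ref{thm:reflection}, and their inclusions are composable in both orders by Proposition \ref{prop:dictionary}(2). These inclusions are jointly strongly epimorphic in \C, since any subobject containing them is a subgraph. By Proposition \ref{prop:key}, $A_1/N$ is a groupoid, whence $\langle A,A\rangle\leq N$.
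\end{proof}


\section{Construction in the base category} \label{sec:base}

Replacing $X+_\PX Y$ with the coproduct of \C\ in (\ref{diag:PX.pushout}), we may form the pushout
$$ \xymatrix@C=9ex{
X+Y \ar[r]^-{[j_X,i_Y]} \ar[d]_{[i_X,j_Y]} & X\rtimes Y \ar[d] \\
Y\rtimes X \ar[r] & X\farfC Y } $$
of regular epimorphisms in \C. This is the Peiffer product of \cite{dMVdL}, and the construction used in \cite[Sections 4 and 5]{CMM}. It comes with a jointly epimorphic pair of arrows $\lambda_X$, $\lambda_Y$ from $X$ and $Y$, and with a regular epimorphism
$$ \gamma\colon X\farfC Y\to X\farf Y $$
commuting with the two quotient maps from $X\rtimes Y$. We are going to compute the kernel of $\gamma$ when $X$ and $Y$ are crossed modules.

\subsection{Commutators}

Let $K$, $L$, $M$ be subobjects of an object $A$ of \C. The \emph{Higgins commutator} $[K,L]$ is the image in $A$ of the kernel $K\diamond L$ of $K+L\to K\times L$ \cite{MaMe-NC}. The ternary commutator $[K,L,M]$ is the image in $A$ of the kernel of
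$$ K+L+M\to(K+L)\times(K+M)\times(L+M)\,. $$
For $K$ and $L$ normal, $[K,L]\Sm$ denotes the normal subobject corresponding to the Smith commutator of the associated equivalence relations. We use the following results.
\begin{itemize}
\item[(C1)] Binary and ternary commutators are symmetric, monotone and preserved by direct images, and they vanish when one entry is $0$. In particular, they are contained in each entry which is normal in $A$ \cite[Section 2]{HVdL}.
\item[(C2)] $[K,L\vee M]=[K,L]\vee[K,M]\vee[K,L,M]$ \cite[Section 2]{HVdL}.
\item[(C3)] $[K,L]\Sm=[K,L]\vee[K,L,A]$ for $K$ and $L$ normal \cite[Theorem 4.16]{HVdL}.
\item[(C4)] The groupoid reflection of a reflexive graph $A_1$ is $A_1/[\Ker d,\Ker c]\Sm$; in particular, this commutator vanishes in a groupoid \cite{Ped}.
\end{itemize}
For normal $K$ and $L$, the Huq commutator is the normal closure of $[K,L]$, so that
$$ [K,L]\leq[K,L]^{\mathrm{Huq}}\leq[K,L]\Sm\,. $$
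The condition \NH\ says that the first inequality is always an equality, and \SH\ says the same of the second (see \cite{CGVdL-NH,MFVdL}).

\begin{Proposition} \label{prop:kernels}
Let $X$ and $Y$ be crossed $B$-modules. Let $K=X\rtimes Y$ and $K'$ be the kernels of $d$ and $c$ in the graph $Q=X_1\circ Y_1$. Then, as quotients of $K$,
$$ X\farfC Y=\frac{K}{[K,K']}\,,\qquad X\farf Y=\frac{K}{[K,K']\Sm}\,. $$
\end{Proposition}

\begin{proof}
The second formula follows from Corollary \ref{cor:Brown} and (C4).

For the first, let $X'\leq X_1$ and $Y'\leq Y_1$ be the kernels of $c$. We regard $X$, $X'$ as subobjects of $Q$ through $u_1$, and $Y$, $Y'$ as subobjects of $Q$ through $u_2$. We show that $[K,K']$ and the kernel $N$ of $K\to X\farfC Y$ are both equal to $[X',Y]$.

\smallskip\noindent\emph{Step 1: $[K,K']=[X',Y]$.} We have $X=\Ker\pi_2$ and $Y'=\Ker\pi_1$. The projections restrict to $\pi_2\colon K\to Y$ and $\pi_1\colon K'\to X'$, split by $u_2$ and $u_1$. By protomodularity,
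$$ K=X\vee Y\,,\qquad K'=X'\vee Y'\,. $$
The subobjects $[X,K']$ and $[X,K',Q]$ are killed by $\pi_2$. Their images under $\pi_1$ are $[X,X']$ and $[X,X',X_1]$, which vanish by (C3) and (C4) because $X_1$ is a groupoid. As $(\pi_1,\pi_2)$ is jointly monic, both subobjects are zero. The same argument with the groupoid $Y_1$ gives $[K,Y']=0=[K,Y',Q]$. By (C2) and monotonicity,
\begin{align*}
[K,K'] &= [K,X']\vee[K,Y']\vee[K,X',Y']=[K,X'] \\
&= [X',X]\vee[X',Y]\vee[X',X,Y]=[X',Y]\,.
\end{align*}

\noindent\emph{Step 2: $N=[X',Y]$.} Let $R$ be the kernel of $[i_X,j_Y]\colon X+Y\to Y\rtimes X$. Its image under the regular epimorphism $[j_X,i_Y]$ is normal in $K$, so this image is $N$. Consider the arrows
\begin{gather*}
\alpha=[k_X,e\delta_Y]\colon X+Y\to X_1\,,\qquad \beta=[e\delta_X,k_Y]\colon X+Y\to Y_1\,,\\
\tau=[0,1]\colon X+Y\to Y\,.
\end{gather*}
They satisfy $c\alpha=c\beta$, $d\alpha=\delta_Y\tau$ and $d\beta=\delta_X[1,0]$. In the pullback description of the semidirect products,
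$$ [j_X,i_Y]=(\alpha,\tau)\,,\qquad [i_X,j_Y]=(\beta,[1,0])\,. $$
On $X\flat Y=\Ker[1,0]$ the arrow $\beta$ takes values in $Y$. The kernels of the two arrows $\beta,\tau\colon X\flat Y\to Y$ are $R$ and $X\diamond Y$ respectively.

Now pull the groupoid $X_1$ back along $\delta_Y$. This gives a groupoid
$$ T=\{(x,y,y')\in X_1\times Y\times Y\mid dx=\delta_Yy,\ cx=\delta_Yy'\} $$
over $Y$, with identities $(e\delta_Yy,y,y)$ and inversion $(x,y,y')\mapsto(x^{-1},y',y)$. Let $H$ be the image of
$$ (\alpha,\tau,\beta)\colon X\flat Y\to T\,. $$
Restricting to $Y\leq X\flat Y$, we see that $H$ contains the identities. By Lemma \ref{lem:subgraph}, it is stable under inversion. Regular epimorphisms being pullback-stable, the part of $H$ where $y'=0$ is the image of $R$, and the part where $y=0$ is the image of $X\diamond Y$. Inversion exchanges these two parts.

The projection $(x,y,y')\mapsto(x,y)$ from $T$ to $K$ maps the first part onto $N$. Hence $N$ is the image of $X\diamond Y$ under
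$$ \theta\colon X+Y\to Q\,,\qquad w\mapsto(\alpha(w)^{-1},\beta(w))\,. $$
On the two summands we have $\theta(x)=(x^{-1},e\delta_Xx)=u_1(x^{-1})$ and $\theta(y)=(e\delta_Yy,y)=u_2(y)$. Since inversion is an isomorphism from $X$ to $X'$, the image of $X\diamond Y$ under $\theta$ is $[X',Y]$.
\end{proof}

A normal subobject of $B$, with the conjugation action, is the crossed module corresponding to an equivalence relation on $B$. In this case the two commutators can be read in $B$. For groups, the first two kernels below reduce to the group $(X\cap Y)/[X,Y]$ of \cite{Brown}.

\begin{Proposition} \label{prop:normal}
Let $X$ and $Y$ be normal subobjects of $B$, and put $Z=X\wedge Y$.
\begin{enumerate}
\item The kernels of $X\farfC Y\to B$ and $X\farf Y\to B$ are $Z/[X,Y]$ and $Z/[X,Y]\Sm$, and
$$ \Ker\gamma\cong\frac{[X,Y]\Sm}{[X,Y]}\,. $$
\item The equalizer of the restrictions of $\lambda_X$ and $\lambda_Y$ to $Z$ is $[X,Y]$.
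\end{enumerate}
\end{Proposition}

\begin{proof}
Here $Q$ is the object of triples $(b_0,b_1,b_2)$ in $B^3$ with $b_0\equiv b_1$ modulo $X$ and $b_1\equiv b_2$ modulo $Y$; the arrows $c$ and $d$ are the first and last projections. The kernel of $c\colon K\to B$ is $K\wedge K'=0\times Z\times 0$, and it contains $[K,K']$ and $[K,K']\Sm$. The middle projection maps $K'$, $K$ and $Q$ onto $X$, $Y$ and $B$. By (C1) and (C3),
$$ [K,K']=0\times[X,Y]\times 0\,,\qquad [K,K']\Sm=0\times[X,Y]\Sm\times 0\,. $$
So the first statement follows from Proposition \ref{prop:kernels}.

The subobject $Z\times Z\times 0$ of $K$ contains $[K,K']$, hence its image in $X\farfC Y$ is $Z\times(Z/[X,Y])$. For $z\in Z$ we have $j_X(z)=(z,0,0)$ and $i_Y(z)=(z,z,0)$. Writing $q\colon Z\to Z/[X,Y]$ for the quotient, the two restrictions are therefore $(1,0)$ and $(1,q)$, and their equalizer is $\Ker q$.
\end{proof}

\subsection{The conditions \NH\ and \SH}

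\begin{Theorem} \label{thm:NH}
For a semi-abelian category \C, the following are equivalent, where 2 and 3 are required for all $B$ and all crossed $B$-modules $X$ and $Y$:
\begin{enumerate}
\item \C\ satisfies \NH;
\item $X\farfC Y$ has a pre-crossed $B$-module structure for which $\lambda_X$ and $\lambda_Y$ are morphisms;
\item $X\farfC Y$ has a $B$-action for which $\lambda_X$ and $\lambda_Y$ are equivariant.
\end{enumerate}
\end{Theorem}

\begin{proof}
Under \NH, the subobject $[K,K']\leq K\wedge K'$ of Proposition \ref{prop:kernels} is normal in $Q$. Then $Q/[K,K']$ is a quotient of $Q$ in \RGB, and its normalization is the structure required in 2. Clearly 2 implies 3.

Assume 3, and let $X$ and $Y$ be normal subobjects of $B$. The restrictions of $\lambda_X$ and $\lambda_Y$ to $X\wedge Y$ are equivariant for the conjugation action of $B$. Their equalizer is therefore stable under this action. By Proposition \ref{prop:normal}(2), the equalizer is $[X,Y]$. In a semi-abelian category, a subobject of $B$ which is stable under conjugation is normal \cite{MaMe-NC}, so \NH\ holds.
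\end{proof}

\begin{Theorem} \label{thm:SHNH}
For a semi-abelian category \C, the following are equivalent, where 2, 3 and 4 are required for all $B$ and all crossed $B$-modules $X$ and $Y$:
\begin{enumerate}
\item \C\ satisfies \SH\ and \NH;
\item $\gamma\colon X\farfC Y\to X\farf Y$ is an isomorphism;
\item $X\farfC Y$ has a crossed $B$-module structure for which $(\lambda_X,\lambda_Y)$ is a coproduct in \XB;
\item $X\farfC Y$ has a crossed $B$-module structure for which $\lambda_X$ and $\lambda_Y$ are morphisms.
\end{enumerate}
\end{Theorem}

\begin{proof}
Condition 1 says that Higgins and Smith commutators of normal subobjects agree. It implies 2 by Proposition \ref{prop:kernels}, and follows from 2 by Proposition \ref{prop:normal}(1). Theorem \ref{thm:coproduct} shows that 2 implies 3, which in turn implies 4.

Under 4, Theorem \ref{thm:coproduct} provides an arrow $\gamma'\colon X\farf Y\to X\farfC Y$ with $\gamma'\gamma\lambda_X=\lambda_X$ and $\gamma'\gamma\lambda_Y=\lambda_Y$. Hence $\gamma'\gamma=1$, and the regular epimorphism $\gamma$ is invertible.
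\end{proof}

\begin{Remark}
Algebraically coherent semi-abelian categories satisfy \SH\ and \NH\ \cite{CGVdL-AC}. So the coproduct theorem of \cite{CMM}, including its description of the coproduct inside \C, is a special case of the implication from 1 to 3.
\end{Remark}

\subsection{Examples}

Each variety below has an underlying group operation and a single constant, and is thus semi-abelian.

\begin{Example}[\SH\ without \NH]
Non-associative algebras over a field satisfy \SH\ \cite{MaMe-XM,MFVdL}, and the failure of \NH\ in the non-associative setting is known from \cite{CGVdL-NH}. Let $B$ have basis $x$, $y$, $b$, with $xx=y$, $yb=x$ and all other products of basis elements zero. Then $X=\spn(x,y)$ is an ideal, while $[X,X]=\spn(y)$ is not. The ideal $[X,X]\Sm\leq X$ contains $y$, so it equals $X$.

By Proposition \ref{prop:normal}, the coproduct $X\farf X$ is isomorphic to $X$, whereas $X\farfC X$ has dimension $3$. By the proof of Theorem \ref{thm:NH}, no $B$-action on $X\farfC X$ makes both canonical arrows equivariant.
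\end{Example}

\begin{Example}[\NH\ without \SH] \label{ex:ternary}
Consider $\mathbb{F}_2$-vector spaces with a trilinear operation $t$ which vanishes whenever one of its arguments is a value of $t$. Every Higgins commutator lies in the span of the values of $t$, since the quotient by this span is abelian. All subspaces of that span are ideals, so \NH\ holds.

Let $D$ have basis $x$, $y$, $b$, $z$, with $t(x,y,b)=z$ and $t=0$ on all other triples of basis elements. For the ideals $X=\spn(x,z)$ and $Y=\spn(y,z)$ we have $[X,Y]=0$, because $t$ vanishes on $X\vee Y$. On the other hand $z\in[X,Y,D]$, so $[X,Y]\Sm=\spn(z)$. Taking $B=D$, we find that $X\farfC Y$ has dimension $4$ and the coproduct $X\farf Y$ has dimension $3$.

The same algebra shows that Proposition \ref{prop:key} does not extend to three groupoids with pairwise composable morphisms. Over $B=0$, groupoids are abelian objects and composable pairs are cooperating pairs. The lines spanned by $x$, $y$ and $b$ are abelian and cooperate pairwise, but they generate $D$, which is not abelian.
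\end{Example}

\begin{Example}[\SH\ and \NH, with neither algebraic coherence nor \UA]
Consider non-unital Boolean rings with an arbitrary additional trilinear operation $t$. If $K$ and $L$ are ideals and $a\in K\wedge L$, then $a=aa\in[K,L]$. Hence $[K,L]=[K,L]\Sm=K\wedge L$, and the conditions of Theorem \ref{thm:SHNH} hold.

Make the algebra $D$ of Example \ref{ex:ternary} into an object of this variety by declaring $x$, $y$, $b$, $z$ to be orthogonal idempotents. As a split extension of $\spn(b)$ with kernel $\spn(x,y,z)$, it is generated by the split subextensions $\spn(x,b)$ and $\spn(y,b)$. Their kernels only generate $\spn(x,y)$, so the variety is not algebraically coherent.

We can also view $D$ as a split extension of $\spn(x,y)$ with kernel $\spn(b,z)$. The corresponding action is not trivial, since $t(x,y,b)\neq 0$, but its restrictions to $\spn(x)$ and $\spn(y)$ are trivial. So \UA\ fails as well. Thus both hypotheses of \cite{CMM} fail in this variety, and coproducts of crossed modules are nevertheless given by $X\farfC Y$.
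\end{Example}


\end{document}
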